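\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pet}{{\cal P}_{10}}

\begin{document}

\title{Snarks with circular flow number close to 4,\\ and the complexity of telling them from snarks with circular flow number 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The circular flow number $\phi_c(S)$ of a snark $S$ exceeds $4$, and Tutte's $5$-flow Conjecture predicts that it never exceeds $5$. Esperet, Mazzuoccolo and Tarsi proved that deciding whether $\phi_c(S)<r$ is NP-complete for each rational $r\in(4,5]$. We show that the two ends of this range are already hard to tell apart: for every $\varepsilon>0$, it is NP-hard to distinguish snarks with $\phi_c\le 4+\varepsilon$ from snarks with $\phi_c=5$. In particular, the circular flow number of a snark is NP-hard to approximate within any factor smaller than $5/4$. These results are unconditional. The gap and the factor are best possible if Tutte's conjecture holds.
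\end{abstract}

\section{Introduction}

A \emph{circular nowhere-zero $r$-flow} of a graph is a real-valued flow whose values all have absolute value between $1$ and $r-1$. The least $r$ for which a bridgeless graph $G$ has such a flow is its \emph{circular flow number} $\phi_c(G)$, introduced in~\cite{GTZ}. Tutte~\cite{Tutte} conjectured that $\phi_c(G)\le5$ always holds. It would suffice to prove this for \emph{snarks}, that is, for cubic graphs that are cyclically $4$-edge-connected, have girth at least $5$ and are not $3$-edge-colorable. Every snark has $\phi_c>4$, and Luko\v{t}ka and \v{S}koviera~\cite{LS} showed that every rational number in $(4,5]$ is the circular flow number of a snark.

The first snarks with $\phi_c=5$ other than the Petersen graph were found by M\'a\v{c}ajov\'a and Raspaud~\cite{MR}. Esperet, Mazzuoccolo and Tarsi~\cite{EMT} developed a calculus of two-terminal networks that produces many snarks with $\phi_c\ge5$. With it they proved that deciding whether a snark has $\phi_c<5$ is NP-complete, and they outlined a modified reduction for each rational threshold in $(4,5)$. Later work has supplied further constructions~\cite{AKLM,GMM,MS} and an algorithm for computing $\phi_c$ on small snarks~\cite{GMM2}. As far as we know, the hardness results of~\cite{EMT} have not been improved.

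Those results leave open whether $\phi_c$ can be estimated efficiently. For instance, one might hope to certify that $\phi_c(S)<5$ whenever $\phi_c(S)$ is very close to $4$. The reduction of~\cite{EMT} for the threshold $5$ does not exclude this. It places an edge in series with two parallel copies of the Petersen graph minus an edge, and this alone forces $\phi_c\ge 9/2$.

We prove that, for every $\varepsilon>0$, it is NP-hard to distinguish snarks with $\phi_c\le4+\varepsilon$ from snarks with $\phi_c=5$ (Theorem~\ref{main}). The term $\varepsilon$ cannot be dropped, and the number $5$ cannot be raised unless Tutte's conjecture is false. One reduction thus gives hardness for every real threshold in $(4,5]$, and it shows that approximation within a factor below $5/4$ is NP-hard.

The difficulty is that a gadget must carry $(4+\varepsilon)$-flows, and yet impose a constraint on all $r$-flows with $r<5$. Our gadgets have size polynomial in $1/\varepsilon$. In the intended flow, the values along a long path drift by a whole unit in steps of order $\varepsilon$. In an unwanted flow, a local condition is passed along the same path without loss, until it reaches a contradiction at the far end.

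In Section~\ref{sec:prelim} we describe flows through a triangle and through two parts of the Petersen graph. Section~\ref{sec:gedges} assembles them into the gadgets. In Section~\ref{sec:exp} we show how to make a graph cubic without losing any of the relevant flows. The reduction is in Section~\ref{sec:np}, and Section~\ref{sec:ccl} lists some questions that remain open.

\section{Flows modulo $r$ through small networks}\label{sec:prelim}

\subsection{Notation}

Graphs may have parallel edges. For a vertex set $X$, we write $\partial X$ for the set of edges with exactly one end in $X$. A vertex of degree $3$ is \emph{cubic}. For $x\in\R/r\Z$, let $\|x\|$ be the distance from $x$ to $0$. Reversing an edge negates its flow value.

\begin{definition}
An {\bf $r$-flow} is a flow $f$ with values in $\R/r\Z$ such that $\|f(e)\|\ge1$ for every edge $e$. A {\bf sub-$5$-flow} is a flow $f$ with values in $\R/5\Z$ such that $\|f(e)\|>1$ for every edge $e$.
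\end{definition}

It is standard that $\phi_c(G)\le r$ if and only if $G$ has an $r$-flow, and that $\phi_c(G)<5$ if and only if $G$ has a sub-$5$-flow; see~\cite[Section~3]{EMT}. The values of a sub-$5$-flow are represented by real numbers in $(1,4)$.

A \emph{network} is a graph with some terminals or dangling edges. Flows in a network need only be conserved at the non-terminal vertices. As in~\cite{EMT}, a network with two terminals $s,t$ is a \emph{generalized edge}. The \emph{value} of a flow in it is the net amount leaving $s$.

Throughout Sections~\ref{sec:prelim}--\ref{sec:np}, $k$ is a positive integer and
\[
N=4k+1,\qquad r=4+\delta,\qquad 1/k\le\delta\le1 .
\]
Our networks depend on $k$ but not on $\delta$. Statements about $r$-flows hold for all $\delta$ in this range.

\subsection{Cubic vertices and triangles}

Fix a sub-$5$-flow $f$. Call an edge $e$ \emph{low} if $\|f(e)\|<2$, and \emph{high} otherwise. The three values leaving a cubic vertex sum to $5$ or to $10$. We call the vertex \emph{positive} in the first case and \emph{negative} in the second. These signs are a form of Jaeger's balanced valuations~\cite{Jae}. The values leaving a positive vertex lie in $(1,3)$, and at most one of them is at least $2$. The same holds for the values entering a negative vertex. Hence:

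\begin{lemma}\label{sign}
In a sub-$5$-flow, a cubic vertex meets at most one high edge. A low edge has its value in $(1,2)$ when directed away from a positive end, or toward a negative end. In particular, two cubic vertices joined by a low edge have opposite signs.
\end{lemma}

The next lemma says that a triangle allows us to round a sub-$5$-flow to a $\Z_4$-flow. It is close to the computation of the capacity of $K_4$ minus an edge by Goedgebeur, Mattiolo and Mazzuoccolo~\cite{GMM}.

\begin{lemma}\label{triangle}
Consider a triangle with one dangling edge at each vertex.
\begin{enumerate}
\item[(a)] Let $\alpha_1,\alpha_2,\alpha_3\in(1,4)$ be the values entering it in a sub-$5$-flow. Then no $\alpha_i$ is an integer, and $\lfloor\alpha_1\rfloor+\lfloor\alpha_2\rfloor+\lfloor\alpha_3\rfloor\equiv0\pmod 4$.
\item[(b)] If $\alpha,\alpha'\ge1$ and $\alpha+\alpha'\le2+\delta$, there is an $r$-flow in which $\alpha$ and $\alpha'$ enter and $\alpha+\alpha'$ leaves.
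\end{enumerate}
\end{lemma}

\begin{proof}
Direct the triangle cyclically. In (a), the values on its edges are three numbers in $(1,4)$ that differ pairwise by more than $1$. The two gaps between consecutive numbers therefore lie in $(1,2)$, and their sum lies in $(2,3)$. Up to order and a common sign, the entering values are the two gaps and the negative of their sum. Modulo $5$, they are non-integers with integer parts $1,1,2$ or $3,3,2$. For (b), give the edges of the triangle the values $1$, $1+\alpha$ and $1+\alpha+\alpha'$.
\end{proof}

\subsection{Two parts of the Petersen graph}

The Petersen graph $\Pet$ has $\phi_c=5$, so it has neither a sub-$5$-flow nor a nowhere-zero $\Z_4$-flow. Since its girth is $5$, every nonempty proper vertex set $Y$ of $\Pet$ satisfies
\begin{equation}\label{petcut}
|\partial Y|\ge3,\qquad |\partial Y|\ge4\ \text{ if }2\le|Y|\le8,\qquad |\partial Y|\ge5\ \text{ if }3\le|Y|\le7.
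\end{equation}

Let $K$ be the network obtained from $\Pet$ by removing two adjacent vertices and leaving four dangling edges. Its vertices are $a_i$, $b_j$ and $c_{ij}$ for $i,j\in\{1,2\}$. Its edges are the $a_ic_{ij}$, the $b_jc_{ij}$, $c_{11}c_{22}$ and $c_{12}c_{21}$. The dangling edges at $a_1,a_2$ led to one of the removed vertices, and those at $b_1,b_2$ led to the other.

\begin{lemma}\label{core}
Let $\lambda,\mu\in[0,\delta]$ and $\alpha,\alpha'\ge1$ satisfy $\alpha+\lambda=\alpha'+\mu\le r-2$. Then $K$ has an $r$-flow in which $\alpha$ enters at $a_1$, $\alpha'$ leaves at $a_2$, $1+\delta-\mu$ enters at $b_2$, and $1+\delta-\lambda$ leaves at $b_1$.
\end{lemma}

\begin{proof}
Use the following values. They lie in $[1,r-1]$ and are conserved modulo $r$ at all eight vertices.
\[
\begin{array}{ll@{\qquad\qquad}ll}
c_{11}\to a_1 & 1+\lambda & c_{12}\to a_1 & r-1-\alpha-\lambda\\
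a_2\to c_{22} & 1 & a_2\to c_{21} & r-1-\alpha'\\
b_1\to c_{21} & 1 & c_{11}\to b_1 & r-2-\lambda\\
c_{12}\to b_2 & 1+\mu & c_{22}\to b_2 & 2\\
c_{11}\to c_{22} & 1 & c_{12}\to c_{21} & \alpha'
\end{array}
\]
\end{proof}

A {\bf small edge} is the generalized edge obtained from $K$ by attaching the dangling edges at $a_1,a_2$ to $s$, and those at $b_1,b_2$ to $t$. It is the Petersen graph minus an edge, the basic block of~\cite{MR,EMT,PZ}, and it contains two edge-disjoint paths from $s$ to $t$. The following properties are known.

\begin{lemma}\label{small}
Every sub-$5$-flow in a small edge has a value $x$ with $\|x\|\le1$. Every $x\in[-\delta,\delta]$ is the value of an $r$-flow in it.
\end{lemma}

\begin{proof}
If $\|x\|>1$, restoring the edge $st$ gives a sub-$5$-flow in $\Pet$. For the second claim, apply Lemma~\ref{core} with $\mu=\max(x,0)$, $\lambda=\max(-x,0)$, $\alpha=1+\mu$ and $\alpha'=1+\lambda$.
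\end{proof}

Let $Q$ be obtained from $\Pet$ by deleting a vertex and taking its three neighbors as terminals. The other six vertices form a hexagon, and each terminal is joined to two opposite vertices of it. So any two terminals are joined by two edge-disjoint paths that avoid the third.

\begin{lemma}\label{hex}
In every sub-$5$-flow in $Q$, the net amount $x$ sent by some terminal satisfies $\|x\|\le1$. For $\rho\in[1,1+\delta/3]$ and $\sigma\in[0,1]$, there is an $r$-flow in $Q$ in which the terminals send $\rho$, $-\sigma\rho$ and $-(1-\sigma)\rho$.
\end{lemma}

\begin{proof}
If the first claim failed, restoring the deleted vertex would give a sub-$5$-flow in $\Pet$. For the second, direct the hexagon cyclically and give its edges the values $1,\ 3,\ 2-\sigma,\ 3-\sigma,\ 2-\sigma,\ 3-\sigma$. The amounts entering its vertices are then $2,\ -1-\sigma,\ 1,\ -1,\ 1,\ \sigma-2$. The sums over opposite vertices are $1$, $-\sigma$ and $\sigma-1$. Multiply all values by $\rho$.
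\end{proof}

\section{Generalized edges that admit $(4+\varepsilon)$-flows}\label{sec:gedges}

Each lemma of this section has two parts. Part (a) restricts all sub-$5$-flows in a network, and part (b) supplies $r$-flows in it. The negative of an $r$-flow is of course an $r$-flow as well.

\subsection{Thick edges}

Our first network acts as an ordinary edge in sub-$5$-flows, but has higher connectivity. With $N=1$ it would be the thick $(1,4)$-edge of~\cite{EMT}. We lengthen it by a chain of copies of $Q$, in the manner of the Goldberg snarks, whose circular flow numbers tend to $4$~\cite{Luk}.

\begin{definition}
A {\bf thick edge} with terminals $s,t$ consists of:
\begin{itemize}
\item a path $s,w_1,\dots,w_{2N-1},t$;
\item vertices $v_1,\dots,v_N$ and edges $w_{2j-1}v_j$ for $1\le j\le N$;
\item a small edge between $s$ and $v_1$, and another between $v_N$ and $t$;
\item for $1\le j<N$, a copy $Q_j$ of $Q$ whose terminals are $v_j$, $v_{j+1}$ and a new vertex $m_j$, together with the edge $w_{2j}m_j$.
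\end{itemize}
\end{definition}

A thick edge contains three edge-disjoint paths from $s$ to $t$, two of which pass through every $v_j$.

\begin{lemma}\label{thick}
\begin{enumerate}
\item[(a)] Every sub-$5$-flow in a thick edge has a value $x$ with $\|x\|>1$.
\item[(b)] Every $x\in[2,2+\delta]$ is the value of an $r$-flow in a thick edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_0,\dots,g_{2N-1}$ be the values along the path $s,w_1,\dots,t$ in a flow of value $x$. By conservation:
\begin{itemize}
\item the two small edges carry $x-g_0$ and $x-g_{2N-1}$;
\item the edge $w_{2j-1}v_j$ carries $g_{2j-2}-g_{2j-1}$;
\item the terminals $m_j$, $v_j$ and $v_{j+1}$ send $g_{2j-1}-g_{2j}$, $x-g_{2j-1}$ and $g_{2j}-x$ into $Q_j$.
\end{itemize}

(a) Suppose that $\|x\|\le1$. Let $I$ be the closed arc of length $2$ centered at $x$ in $\R/5\Z$. Then $0\in I$, and $g_0\in I$ by Lemma~\ref{small}. Assume that $g_{2j-2}\in I$. The points $0$, $g_{2j-2}$ and $g_{2j-1}$ are pairwise at distance more than $1$, so $g_{2j-1}\notin I$. If $j<N$, the amounts sent into $Q_j$ by $m_j$ and by $v_j$ both have norm more than $1$, so Lemma~\ref{hex} gives $g_{2j}\in I$. By induction $g_{2N-1}\notin I$, which contradicts Lemma~\ref{small} for the second small edge.

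(b) For $0\le j<N$ put
\[
g_{2j}=x-\frac{j}{N-1},\qquad g_{2j+1}=g_{2j}+1 .
\]
These values lie in $[1,r-1]$. Both small edges carry $0$, and each edge $w_{2j-1}v_j$ carries $-1$. The edge $w_{2j}m_j$ carries $\rho=1+\frac1{N-1}\le1+\delta/3$. Since $g_{2j}\le x\le g_{2j-1}$, the amounts sent into $Q_j$ have the form required in Lemma~\ref{hex}.
\end{proof}

\subsection{Couplers}

The next network is a wire that can lose a little flow, although in a sub-$5$-flow it cannot change the integer part of what it carries.

\begin{definition}
Let $M=\{a_1c_{12},\,a_2c_{21},\,b_1c_{11},\,b_2c_{22}\}$, a perfect matching of $K$. A {\bf coupler} is obtained from $K$ by expanding every vertex into a triangle, and then replacing the four edges of $M$ by thick edges. The dangling edges that came from $a_1$ and $a_2$ are its {\bf end edges}. The other two dangling edges are attached to a common terminal, its {\bf base}.
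\end{definition}

A coupler \emph{joins} the two vertices to which its end edges are attached. We write $\alpha$ for the value entering through the first end edge, and $\alpha'$ for the value leaving through the second.

\begin{lemma}\label{coupler}
\begin{enumerate}
\item[(a)] In a sub-$5$-flow, if a coupler joins two cubic vertices of the same sign, then both of its end edges are high.
\item[(b)] For all $\alpha,\alpha'\in[1,1+\delta/2]$, a coupler has an $r$-flow with these values on its end edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{thick}(a), each thick edge carries a value in $(1,4)$, so Lemma~\ref{triangle}(a) applies to all eight triangles. Replace the value on each edge of $K$ by its integer part, read in $\Z_4$. This is compatible with reversing edges, since $\lfloor5-x\rfloor=4-\lfloor x\rfloor$ for non-integers $x$. We obtain a nowhere-zero $\Z_4$-flow in $K$. If $\lfloor\alpha\rfloor\ne\lfloor\alpha'\rfloor$, it extends to a nowhere-zero $\Z_4$-flow in $\Pet$. Hence $\lfloor\alpha\rfloor=\lfloor\alpha'\rfloor$.

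If the two joined vertices are positive, then $\alpha\in(1,3)$ and $\alpha'\in(2,4)$. If they are negative, the two intervals are exchanged. In both cases the common integer part is $2$, so both end edges are high.

(b) Apply Lemma~\ref{core} with $\lambda=\alpha'-1$ and $\mu=\alpha-1$. At every vertex of $K$, the two edges outside $M$ are both directed inward or both directed outward. Their values sum to
\[
\begin{array}{ll@{\qquad}ll}
\alpha+\alpha' & \text{at } a_1,\ c_{12}; & \alpha'+1 & \text{at } a_2,\ c_{11},\ c_{21};\\
2 & \text{at } c_{22}; & 2+\delta-\lambda & \text{at } b_1;\\
2+\delta & \text{at } b_2. &&
\end{array}
\]
All these sums lie in $[2,2+\delta]$. Lemma~\ref{triangle}(b) therefore extends the flow to the triangles, and Lemma~\ref{thick}(b) extends it to the thick edges.
\end{proof}

\subsection{Ladders and links}

We can now force an edge to be low.

\begin{definition}
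A {\bf ladder} with terminals $s,t$ consists of a path
\[
x_{2N+1},\dots,x_1,\,u,\,y_1,\dots,y_{2N+1},
\]
the edge $su$, one coupler joining $x_i$ and $y_i$ for each $i\le2N$, and two couplers joining $x_{2N+1}$ and $y_{2N+1}$. All the couplers have base $t$.
\end{definition}

\begin{lemma}\label{ladder}
\begin{enumerate}
\item[(a)] In every sub-$5$-flow in a ladder, the edge $su$ is low.
\item[(b)] Every $\alpha\in[1,1+\delta]$ is the value of an $r$-flow in a ladder.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $su$ is high. By Lemma~\ref{sign}, the edges $ux_1$ and $uy_1$ are low, so $x_1$ and $y_1$ have the same sign. Assume that $x_i$ and $y_i$ have the same sign, where $i\le2N$. The end edges of their coupler are high, so $x_ix_{i+1}$ and $y_iy_{i+1}$ are low. Thus $x_{i+1}$ and $y_{i+1}$ have the same sign. By induction, $x_{2N+1}$ and $y_{2N+1}$ have the same sign. Then $x_{2N+1}$ meets two high edges, a contradiction.

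(b) Put $\eta=(1+\delta)/N\le\delta/2$ and $x_0=y_0=u$, and send $\alpha$ along $su$. For $0\le j\le N$, send $r-1-j\eta$ from $x_{2j}$ to $x_{2j+1}$, and $\alpha+1$ from $y_{2j}$ to $y_{2j+1}$. For $0\le j<N$, send $r-2-(j+1)\eta$ from $x_{2j+1}$ to $x_{2j+2}$, and $\alpha+2$ from $y_{2j+1}$ to $y_{2j+2}$. These values lie in $[1,r-1]$, and flow is conserved at $u$.

For odd $i\le2N$, let $1+\eta$ enter the coupler from $x_i$, and let $1$ leave it toward $y_i$. For even $i$, let $1$ enter it from $y_i$ and leave it toward $x_i$.

The vertex $x_{2N+1}$ receives $r-1-N\eta=2$, and we send $1$ from it into each of its couplers. Each of these two couplers delivers $(r-1-\alpha)/2\in[1,1+\delta/2]$ to $y_{2N+1}$, which therefore receives $r$ in total. Lemma~\ref{coupler}(b) completes the flow.
\end{proof}

Our graphs will have a distinguished vertex $o$, the \emph{hub}.

\begin{definition}
A {\bf link} between two distinct vertices $x$ and $y$ consists of a new vertex $m$, called its {\bf middle}, two ladders with $(s,t)=(x,m)$ and $(s,t)=(y,m)$, and a small edge between $m$ and $o$.
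\end{definition}

A link contributes one edge at $x$ and one edge at $y$.

\begin{lemma}\label{link}
\begin{enumerate}
\item[(a)] In a sub-$5$-flow, two cubic vertices joined by a link have opposite signs.
\item[(b)] For all $\alpha,\alpha'\in[1,1+\delta/2]$, a link has an $r$-flow in which $\alpha$ leaves $x$ and $\alpha'$ enters $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The edges of the link at $x$ and at $y$ are low. If $x$ and $y$ had the same sign, the values leaving them would both lie in $(1,2)$ or both lie in $(3,4)$. Their sum would have norm more than $1$. This sum is carried by the small edge, contrary to Lemma~\ref{small}. Part (b) follows from Lemmas~\ref{ladder}(b) and~\ref{small}.
\end{proof}

\section{Expanding vertices without losing flows}\label{sec:exp}

A graph is \emph{essentially $4$-edge-connected} if its minimum degree is at least $3$ and every edge-cut with at most three edges has a single vertex on one side. Such a graph is $3$-edge-connected and cyclically $4$-edge-connected.

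Luko\v{t}ka and \v{S}koviera~\cite{LS} expand vertices of large degree into cubic networks in a way that preserves one given flow, and their method is used in~\cite{EMT}. Our hub will carry a flow that depends on an unknown solution. We therefore need expansions that preserve all $r$-flows at once.

\begin{proposition}\label{expand}
Let $G$ be a loopless, essentially $4$-edge-connected graph whose cubic vertices induce no cycle of length less than $5$. In time polynomial in $k$ and the size of $G$, one can construct a cyclically $4$-edge-connected cubic graph $S$ of girth at least $5$ such that:
\begin{enumerate}
\item[(a)] $G$ is a contraction of $S$, so every sub-$5$-flow in $S$ restricts to one in $G$;
\item[(b)] for every $r\in[4+1/k,5]$, every $r$-flow in $G$ extends to an $r$-flow in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We replace each vertex $v$ of degree $d\ge4$ in two steps.

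First take a cylindrical grid with $\ell=36dk$ \emph{rings}, each a cycle of length $3d$, and $3d$ \emph{columns}, each a path meeting every ring once. Attach the edges at $v$ to $d$ distinct vertices of the top ring, and match the other $2d$ vertices of that ring by $d$ new edges. Divide the bottom ring into $d$ triples, and join each triple to a new cubic vertex. All vertices of the grid now have degree $4$.

Next replace every vertex of the grid by a copy of $K$. Its two ring edges are attached to $b_2$ and $b_1$, in the direction of the ring. Its other two edges are attached to $a_1$ (above) and $a_2$ (below). The resulting graph $S$ is cubic, and (a) holds.

\medskip\noindent{\bf Flows.}
Consider an $r$-flow in $G$, and represent the values entering $v$ by numbers in $[1,r-1]$. Their sum is $jr$ for an integer $j$ with $0<j<d$. Give the $d$ matching edges the value $r/2$. As $r/2\equiv-r/2$, each of them feeds $r/2$ into both of its ends. So the real numbers entering the columns at the top sum to $(d+j)r$.

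At the bottom, let $j$ of the new vertices receive $2r/3$ on each edge, and let the others receive $r/3$ on each edge. These numbers also sum to $(d+j)r$.

Along each column, interpolate linearly between the top and bottom values. All column values lie in $[1,r-1]$. At each ring they change by at most $3/\ell$ each, and these changes sum to zero. Give one edge of the ring the value $1+3\delta/4$, and determine the others by conservation. Since $3d\cdot3/\ell\le\delta/4$, all ring values lie in $[1+\delta/2,1+\delta]$.

At a copy of $K$, we thus have $\alpha$ entering at $a_1$, $\alpha'$ leaving at $a_2$, $1+\delta-\mu$ entering at $b_2$ and $1+\delta-\lambda$ leaving at $b_1$. Here $\lambda,\mu\in[0,\delta/2]$ and $\alpha+\lambda=\alpha'+\mu$. If this number is at most $r-2$, Lemma~\ref{core} applies. Otherwise
\[
(r-\alpha')+\lambda=(r-\alpha)+\mu<2+\lambda+\mu\le r-2 .
\]
We then regard $r-\alpha'$ as entering at $a_2$, and $r-\alpha$ as leaving at $a_1$. Lemma~\ref{core} applies after the automorphism of $K$ that exchanges $a_1$ with $a_2$ and fixes $b_1$ and $b_2$. This proves (b).

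\medskip\noindent{\bf Girth.}
A cycle that avoids the new copies of $K$ consists of cubic vertices of $G$. A cycle inside one copy has length at least $5$. At least three dangling edges of each copy lead to other copies, so every remaining cycle passes through at least two copies. It has at least three vertices in each of them, because $a_1,a_2,b_1,b_2$ are pairwise non-adjacent. So $S$ has girth at least $5$.

\medskip\noindent{\bf Connectivity.}
We check that each replacement preserves essential $4$-edge-connectivity. Let $G'$ be the graph after the replacement, and let $\Gamma$ be the inserted grid or copy of $K$. The graph $G'/\Gamma$ is essentially $4$-edge-connected, and its contracted vertex has degree at least $4$. Indeed, apart from loops, it differs from the previous graph only by cubic vertices joined to the contracted vertex by three parallel edges.

For $Y\subseteq V(\Gamma)$, let $c(Y)$ be the number of edges of $\Gamma$ in $\partial Y$, and let $t(Y)$ be the number of edges outside $\Gamma$ that meet $Y$. We claim that every cut of $\Gamma$ with at most three edges has a side $Y$ such that
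\begin{equation}\label{side}
t(Y)<c(Y),\qquad\text{and}\qquad |Y|=1\ \text{ or }\ |\partial Y|\ge4 .
\end{equation}

In the grid, such a cut splits at most one ring and at most three columns. All unsplit rings lie on one side, since an unsplit column meets them all. The other side $Y$ lies in the split ring, so $c(Y)\ge2+|Y|$. Thus $|Y|=1$, $c(Y)=3$ and $t(Y)=1$.

In $K$, choose a side $Y$ with $t(Y)\le2$, and use~\eqref{petcut}. If $t(Y)\le1$ then $c(Y)\ge2$. If $t(Y)=2$, then either $Y$ consists of two non-adjacent vertices and $c(Y)=4$, or $3\le|Y|\le7$ and $c(Y)\ge3$. The second condition in~\eqref{side} is immediate from~\eqref{petcut}. This proves the claim.

Now let $X$ be a side of a cut of $G'$ with at most three edges. If $X$ does not split $V(\Gamma)$, then it gives a cut of $G'/\Gamma$, and one side is a single cubic vertex of $G'$. Otherwise, after complementing $X$ if necessary, $Y=X\cap V(\Gamma)$ satisfies~\eqref{side}. Then
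\[
|\partial(X\setminus Y)|\le|\partial X|-c(Y)+t(Y)\le2 .
\]
The set $X\setminus Y$ avoids $\Gamma$, and $G'/\Gamma$ is $3$-edge-connected, so $X\setminus Y$ is empty. Hence $X=Y$ is a single vertex.
\end{proof}

\section{NP-hardness}\label{sec:np}

As in~\cite{EMT}, we reduce from hypergraph coloring. An instance is a $3$-uniform hypergraph $H$, whose vertices we call \emph{nodes} and whose edges we call \emph{triplets}. It is \emph{$2$-colorable} if the nodes can be given two colors so that no triplet is monochromatic. Deciding this is NP-complete~\cite{Lov}. We assume that $H$ is nonempty and that every node lies in a triplet.

\begin{theorem}\label{main}
Given $H$ and a positive integer $k$, one can construct, in time polynomial in $k$ and the size of $H$, a snark $S$ such that
\begin{itemize}
\item $\phi_c(S)\le4+1/k$ if $H$ is $2$-colorable, and
\item $\phi_c(S)=5$ if $H$ is not $2$-colorable.
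\end{itemize}
Hence, for every $\varepsilon>0$, it is NP-hard to distinguish snarks with $\phi_c\le4+\varepsilon$ from snarks with $\phi_c=5$.
\end{theorem}

We first build a graph $G(H)$ with these flow properties, which is not cubic.

\medskip\noindent{\bf Constructing $G(H)$.}
Start with the hub $o$. For each occurrence of a node in a triplet, add a {\bf node-block}. It has vertices $z_0,z_1,\dots,z_{2N+1}$ and consists of:
\begin{itemize}
\item the path $z_1z_2\cdots z_{2N+1}$ and the edge $z_0o$;
\item a link between $z_0$ and $z_1$;
\item a link between $z_{2j}$ and $z_{2j+3}$ for each $0\le j<N$.
\end{itemize}
At this stage $z_1$, $z_{2N}$ and $z_{2N+1}$ have degree $2$, and the other $z_i$ are cubic. Arrange the blocks of each node in a cyclic order, and add a link between the vertex $z_{2N+1}$ of each block and the vertex $z_{2N}$ of the next one. (A single block is its own successor.)

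For each triplet, add a {\bf triplet-path} $q_1q_2q_3$ and the edges $oq_1$ and $q_3o$. Add a link between $q_i$ and the vertex $z_1$ of the block for the $i$-th node of that triplet. The triplet-path is a shortened form of the triplet-cycle of~\cite{EMT}.

All the $z_i$ and $q_i$ are now cubic. We call them \emph{frame vertices}. The size of $G(H)$ is polynomial in $k$ and the size of $H$.

\begin{proposition}\label{sound}
If $G(H)$ has a sub-$5$-flow, then $H$ is $2$-colorable.
\end{proposition}

\begin{proof}
By Lemma~\ref{sign}, a path of three cubic vertices never has all three of the same sign, for its two edges would both be high.

We claim that the signs of $z_0,z_1,\dots,z_{2N+1}$ alternate in every block. The vertices $z_0$ and $z_1$ have opposite signs by Lemma~\ref{link}(a). Assume that $z_{2j}$ and $z_{2j+1}$ have opposite signs, where $j<N$. The link between $z_{2j}$ and $z_{2j+3}$ shows that $z_{2j+1}$ and $z_{2j+3}$ have the same sign. So their common neighbor $z_{2j+2}$ has the other sign. The claim follows by induction.

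The links between consecutive blocks now show that $z_1$ has the same sign in all blocks of a given node. Color the node with this sign. The vertices of a triplet-path have the signs opposite to the colors of the three nodes, so no triplet is monochromatic.
\end{proof}

\begin{proposition}\label{complete}
The graph $G(H)$ always has a $5$-flow. If $H$ is $2$-colorable, it has an $r$-flow for every $r\in[4+1/k,5]$.
\end{proposition}

\begin{proof}
Put $\eta=(1+\delta)/(N-1)\le\delta/2$. In a block, direct each edge of the path from its odd-indexed end to its even-indexed end. Give $z_{2j+1}z_{2j+2}$ the value $2+\delta-j\eta$ for $0\le j<N$, and give $z_{2j+1}z_{2j}$ the value $1+(j-1)\eta$ for $1\le j\le N$. All these values lie in $[1,2+\delta]$.

Let each even-indexed vertex receive $1$ from each of its links. Let $z_1$ and $z_{2N+1}$ send $1$ into each of their links, and let every other odd-indexed vertex send $1+\eta$ into its link. Then every odd-indexed vertex sends $r$ in total, and every even-indexed vertex other than $z_0$ receives $r$ in total. The vertex $z_0$ receives $2$ and sends it to $o$.

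By Lemma~\ref{link}(b), these values extend to the links inside the blocks and between them. They also extend to the link from $z_1$ to a triplet-path, where we deliver $1$.

Color the nodes with $+1$ and $-1$, and multiply the flow on the blocks and links of each node by its color. The vertices of a triplet-path then receive the colors $d_1,d_2,d_3$ of its three nodes. Give the edges $oq_1$, $q_1q_2$, $q_2q_3$, $q_3o$ the values
\[
g,\qquad g+d_1,\qquad g+d_1+d_2,\qquad g+d_1+d_2+d_3 .
\]
If the $d_i$ are not all equal, these numbers span an interval of length at most $2$, and we can choose $g$ so that they lie in $[1,3]$. For an arbitrary coloring we can place them in $[1,4]$, which suffices when $r=5$. Flow is conserved at every vertex other than $o$, and hence also at $o$.
\end{proof}

It remains to verify the hypotheses of Proposition~\ref{expand}.

\begin{proposition}\label{conn}
The graph $G(H)$ is essentially $4$-edge-connected, and its cubic vertices induce no cycle of length less than $5$.
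\end{proposition}

\begin{proof}
Call the hub, the middles of the links, and the vertices $s,t,v_1,\dots,v_N$ of the thick edges \emph{heavy}. They have degree at least $4$, and all other vertices are cubic.

The subgraph induced by the cubic vertices is made of the following pieces:
\begin{itemize}
\item the copies of $K$ in the small edges;
\item the path $w_1\cdots w_{2N-1}$ of each thick edge, to which the subgraphs $Q_j-\{v_j,v_{j+1}\}$ are attached by bridges;
\item in each coupler, the two paths on eight vertices that correspond to the paths $a_1c_{11}c_{22}a_2$ and $b_2c_{12}c_{21}b_1$ of $K-M$; the second of these is a component, and the first joins two vertices of a ladder;
\item the path of each ladder, attached to a frame vertex by the bridge $su$;
\item the forest induced by the frame vertices.
\end{itemize}
Hence every cycle of cubic vertices is of one of three types. It lies in a small edge, or it lies in some $Q_j$, or it crosses a coupler. In the last case it contains eight vertices with a heavy neighbor. In all cases its length is at least $5$.

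Let $X$ be a nonempty vertex set with $o\notin X$ and $|\partial X|\le3$. We show in four steps that $X$ is a single vertex.

\smallskip\noindent\emph{Step 1: $X$ contains no middle.}
The small edge from a middle in $X$ to $o$ contributes at least two edges to $\partial X$. So $X$ contains at most one middle. Suppose that it contains exactly one, say $m$, and let $Y$ be the set of frame vertices in $X$. For this count, regard each ladder as a single edge between its terminals. A ladder with exactly one terminal in $X$ contributes at least one edge to $\partial X$.

If $Y$ is empty, both ladders at $m$ leave $X$. Otherwise, at least $|Y|+2$ edges leave $Y$, since the frame vertices are cubic and induce a forest. Let $j\le\min(2,|Y|)$ of them go to $m$. Then at least $(|Y|+2-j)+(2-j)\ge2$ ladders and ordinary edges leave $X$. Together with the small edge, this gives $|\partial X|\ge4$ in both cases, a contradiction.

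\smallskip\noindent\emph{Step 2: $X$ contains no terminal of a thick edge.}
Consider a thick edge $T$ that replaces an edge $e\in M$ in a coupler joining $x_i$ and $y_i$. The base of this coupler is a middle $m$, so $m\notin X$. By~\eqref{petcut} and Menger's theorem, $K$ has four edge-disjoint paths that start with the four edges adjacent to $e$ and finish with the four dangling edges. They give four edge-disjoint paths in the coupler that use no edge of $T$, two from each terminal of $T$.

Two of these paths end at $m$, and the other two end at $x_i$ and $y_i$. Continue the latter along the ladder to a coupler at a neighboring level, and then through that coupler to $m$, following $a_1c_{11}b_1$ and $a_2c_{22}b_2$. If both terminals of $T$ lie in $X$, the four paths give $|\partial X|\ge4$. If exactly one does, its two paths and the three paths in $T$ give $|\partial X|\ge5$.

\smallskip\noindent\emph{Step 3: $X$ contains no heavy vertex.}
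Each vertex $v_j$ of a thick edge is joined to its two terminals by four edge-disjoint paths, two to each. By Step 2, $v_j\notin X$.

\smallskip\noindent\emph{Step 4: $X$ is a single vertex.}
Suppose that $X$ contains a cycle. If the cycle crosses a coupler, then $|\partial X|\ge8$. If it lies in the copy of $K$ of a small edge, then $X\cap V(K)$ has at least four boundary edges by~\eqref{petcut}, and they all leave $X$. If it lies in $Q_j$, then $X\cap V(Q_j)$ has at least five boundary edges by~\eqref{petcut}, and all of them except possibly $m_jw_{2j}$ leave $X$. So $X$ induces a forest. Then $3\ge|\partial X|\ge|X|+2$, and $|X|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be obtained from $G(H)$ by Proposition~\ref{expand}. It is cubic and cyclically $4$-edge-connected, and its girth is at least $5$.

Suppose that $S$ is $3$-edge-colorable, and let $e$ be the edge $su$ of some ladder. Give the color class of $e$ the value $5/2$. The other edges form even cycles. Direct each of these cycles alternately, and give its edges the value $5/4$. This is a sub-$5$-flow in which $e$ is high, and its restriction to $G(H)$ contradicts Lemma~\ref{ladder}(a). So $S$ is a snark.

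By Propositions~\ref{complete} and~\ref{expand}(b), we always have $\phi_c(S)\le5$, and $\phi_c(S)\le4+1/k$ when $H$ is $2$-colorable. If $H$ is not $2$-colorable, then $S$ has no sub-$5$-flow by Propositions~\ref{sound} and~\ref{expand}(a), so $\phi_c(S)=5$.
\end{proof}

\subsection{Thresholds and approximation}

\begin{corollary}
The following hold for an input snark $S$.
\begin{enumerate}
\item[(a)] Deciding whether $\phi_c(S)<\theta$ is NP-hard for every real $\theta\in(4,5]$. Deciding whether $\phi_c(S)\le\theta$ is NP-hard for every real $\theta\in(4,5)$.
\item[(b)] For every constant $C<5/4$, it is NP-hard to compute a number between $\phi_c(S)$ and $C\phi_c(S)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Theorem~\ref{main}, choose $k$ so that $4+1/k<\theta$ for (a), and so that $C(4+1/k)<5$ for (b).
\end{proof}

For rational $\theta$ the problems in (a) are NP-complete, since an orientation is a certificate that can be checked by linear programming. If Tutte's conjecture holds, then always answering $5$ achieves the factor $5/4$, so (b) is sharp.

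The running time in Theorem~\ref{main} is polynomial in $k$, so we may also take $k$ equal to the size of $H$. This gives a constant $c>0$ for which it is NP-hard to distinguish $\phi_c\le4+n^{-c}$ from $\phi_c=5$ on snarks with $n$ vertices.

\section{Concluding remarks and open problems}\label{sec:ccl}

\subsection{Cubic graphs with $3$-edge-cuts}

Most of the work above is needed because a snark has no non-trivial $3$-edge-cut. Without that requirement, the term $\varepsilon$ can be removed by a short argument.

\begin{proposition}
It is NP-hard to distinguish $3$-edge-colorable cubic graphs from bridgeless cubic graphs with $\phi_c\ge5$.
\end{proposition}

\begin{proof}
Deciding whether a bridgeless cubic graph $G$ is $3$-edge-colorable is NP-complete~\cite{Hol}. Expand every vertex of $G$ into a triangle. If $G$ is $3$-edge-colorable, so is the new graph. If the new graph has a sub-$5$-flow, then by Lemma~\ref{triangle}(a) the integer parts of its values form a nowhere-zero $\Z_4$-flow in $G$, so $G$ is $3$-edge-colorable.
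\end{proof}

Our thick edges are not $3$-edge-colorable, so they cannot be used to answer the following question.

\begin{problem}
Is it NP-hard to distinguish $3$-edge-colorable graphs from graphs with $\phi_c\ge5$ among cyclically $4$-edge-connected cubic graphs?
\end{problem}

\subsection{Higher connectivity}

The snarks of Theorem~\ref{main} contain copies of $K$, so their cyclic edge-connectivity is exactly $4$. To raise it, one would first have to find a cyclically $5$-edge-connected snark with $\phi_c\ge5$ other than $\Pet$. The existence of such a graph is a question recorded in~\cite{EMT}, and we do not settle it. It also suggests a quantitative version.

\begin{problem}
What is the supremum of the numbers $\theta$ such that, for every $\varepsilon>0$, it is NP-hard to distinguish $\phi_c\le4+\varepsilon$ from $\phi_c\ge\theta$ on cyclically $5$-edge-connected snarks?
\end{problem}

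\end{document}
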